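# Dynamic coherent backscattering in the presence of both localization and absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the distribution of single-mode delay times for reflection from a long disordered waveguide, at any ratio $\kappa=\xi/\xi_{\rm a}$ of localization length to absorption length. For many modes the distribution depends on $\kappa$ alone. It is given exactly by the scattering matrix of a chaotic cavity with random contact transparencies. The backscattering enhancement of its peak tends to the known value 1.35 for $\kappa\to0$ and exceeds unity for every $\kappa$. For strong absorption it decays only algebraically, as $1+\frac{27}{64}\xi_{\rm a}/\xi$. We also obtain the tails in closed form, including the crossover from inverse-square to inverse-cubic decay.

## I. Introduction

Localization and absorption both attenuate a transmitted wave exponentially, which makes them hard to tell apart. Schomerus, van Bemmel, and Beenakker [1] found that they act differently on the frequency derivative $\phi'$ of the phase of a reflected wave. In a lossless localized waveguide, the peak of $P(\phi')$ is higher by a factor 1.35 when the detected mode $n$ equals the incident mode $m$. Diffusion theory [2] has no such effect, and the effect was proposed as a way to distinguish localization from absorption [3].

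That use requires a theory containing both mechanisms. Ref. [1] treated absorption numerically and left the analytical problem open. The obstacle is that the lossless theory relies on the Wigner-Smith delay times of a unitary reflection matrix [4].

Related work covers either the dynamics or the absorption. The lossless theory has been extended to finite length [5,6]. With absorption, the distribution of the reflection matrix at one frequency is known [7], and recently so is that of the admittance matrix for a white-noise potential [8]. Analytic continuation gives averaged two-frequency correlators, but not distributions [9]. Delay times with absorption have been studied for chaotic cavities [10], where there is no localization.

This paper solves the problem for a semi-infinite waveguide, in the isotropic model of Refs. [1,4,7]. The main result is the one-parameter family of distributions (9)–(12), which connects the localized regime to the diffusive one. From it we derive the peak enhancement (14)–(16) and the tails (17)–(19).

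Section II defines the model and reduces the dynamic problem to two static ones. Section III gives the delay-time distribution and its consequences. The derivations are in the appendices.

## II. Delay times

### A. Single-mode delay times

The waveguide has $N$ modes, wave velocity $c$, mean free path $l$, and a uniform absorption rate $1/\tau_{\rm a}$. We write $r_{nm}=\sqrt I e^{i\phi}$ and $\phi'=d\phi/d\omega$. The index $\beta$ is 1 for preserved and 2 for broken time-reversal symmetry. As in Ref. [1], $\gamma=\pi^2l/4c$ or $8l/3c$ for two- or three-dimensional scattering. We abbreviate

$$a=\gamma/\tau_{\rm a},\qquad \nu=\beta N+2-\beta,\qquad s=a-2i\gamma\,\delta\omega. \tag{1}$$

Let $x$ be the length in units of $c\gamma$. When a thin slice is added at the front, the reflection matrix at frequency $\omega+\delta\omega$ changes according to the Stratonovich equation

$$dr_s=-s\,r_s\,dx+dw-r_s\,dw^\dagger r_s. \tag{2}$$

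Here $w$ is an isotropic Brownian motion in the complex $N\times N$ matrices (symmetric ones for $\beta=1$). It is normalized so that ${\rm Re\,tr}\,w^\dagger X$ has variance $x\,{\rm tr}X^\dagger X/\nu$ for $X$ in the same space. Forward scattering is a frequency-independent rotation of the modes and can be absorbed into $w$.

We take $x\to\infty$ and define

$$r=r_a,\qquad D=-2a\,\partial_sr_s\big|_{s=a}.$$

Then $dr/d\omega=i\tau_{\rm a}D$, so that

$$I=|r_{nm}|^2,\qquad \phi'=\tau_{\rm a}\,{\rm Re}\,(D_{nm}/r_{nm}). \tag{3}$$

For $\beta=1$ we measure the absorption by

$$\kappa=\sqrt{2aN(N+1)}. \tag{4}$$

For $N\gg1$ this is $\xi/\xi_{\rm a}$, with $\xi$ the localization length of Ref. [1] and $\xi_{\rm a}$ the diffusive absorption length.

### B. Static distribution

The distribution of $r$ is known [7]. In terms of $A=1-r^\dagger r$ it is

$$P(r)\propto(\det A)^{-\nu}\exp(-\nu a\,{\rm tr}A^{-1}). \tag{5}$$

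Equivalently, the eigenvectors are uniformly distributed, and the eigenvalues $A_i=(1+\lambda_i)^{-1}$ follow from the Laguerre ensemble

$$P(\{\lambda_i\})\propto\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-\nu a\lambda_i},\qquad\lambda_i>0. \tag{6}$$

### C. Relation to two static reflection matrices

Appendix A shows that, for every $N$, every $a>0$, and $\beta=1,2$,

$$D=(r-\tilde r)(1-r^\dagger\tilde r)^{-1}(1-r^\dagger r), \tag{7}$$

where $\tilde r$ is *independent* of $r$ and has the same distribution (5). Eqs. (3), (5), and (7) determine the joint distribution of $I$ and $\phi'$ without approximation.

The map from $(r,D)$ to $\tilde r$ is a step of the classical Schur algorithm, or a Darboux transformation of the wave equation [11]. The independence is analogous to the Brownian Burke theorem of O'Connell and Yor [12].

For $\tau_{\rm a}\to\infty$ the matrix $r$ becomes unitary and $\tilde r$ drops out. Then $D\simeq rA$, and $\tau_{\rm a}A$ is the Wigner-Smith matrix used in Ref. [1].

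For $\beta=2$ the distribution of $(r,D)$ is invariant under independent unitary transformations from the left and the right, so $n=m$ and $n\ne m$ are equivalent. From now on $\beta=1$.

## III. Dynamic coherent backscattering effect

### A. Limit $N\to\infty$

We let $N\to\infty$ at fixed $\kappa$. Write $\lambda_i=z_i^2/4\kappa^2$, in increasing order. The $z_i$ converge to the hard-edge point process of the Laguerre orthogonal ensemble [13]. This process contains no parameter, and its mean density is [14]

$$\rho(z)=\tfrac12z\,[J_0^2(z)+J_1^2(z)]-\tfrac12J_0(z)J_1(z). \tag{8}$$

Take two independent copies of the process. Assign a channel to each of their points, with

$$A_i=\frac1{1+z_i^2/4\kappa^2},\qquad\Gamma_i=\frac{1-\sqrt{1-A_i}}{1+\sqrt{1-A_i}}. \tag{9}$$

Let $H$ be an independent infinite real symmetric matrix from the Lorentzian ensemble [15]. This means that every $k\times k$ principal submatrix has density $\propto\det(1+H^2)^{-(k+1)/2}$.

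Appendix B shows that, in the basis where $r$ is diagonal and positive, $D$ converges in distribution to

$$D_{ij}=\sqrt{A_iA_j}\,\mathcal S_{ij},\qquad\mathcal S=\frac{1-i\Gamma^{1/2}H\Gamma^{1/2}}{1+i\Gamma^{1/2}H\Gamma^{1/2}}. \tag{10}$$

The indices $i,j$ of $D$ run over the first copy only. The matrix $\mathcal S$ is the scattering matrix of a chaotic cavity with contact transparencies $A_i$ [15]. The channels of the second copy are not observed and act as a loss.

### B. Distinct-mode and equal-mode detection

Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of the matrix (10). The rescaled delay time $\eta=\sqrt N\,\phi'/\tau_{\rm a}$ has the limiting distribution (Appendix B)

$$P(\eta)=\left\langle\frac{B}{2(B+\eta^2)^{3/2}}\right\rangle,\qquad B=\sum_i\sigma_i^2\chi_i. \tag{11}$$

The $\chi_i$ are independent of each other and of $D$, with

$$P(\chi)=\begin{cases}e^{-\chi}&\text{for }n\ne m,\\(2\pi\chi)^{-1/2}e^{-\chi/2}&\text{for }n=m.\end{cases} \tag{12}$$

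The form (11) was found in Ref. [1] for $n\neq m$ without absorption. Eqs. (9)–(12) cover both cases at any absorption. The only effect of coherent backscattering is to replace a Rayleigh distribution of the weights by a Porter-Thomas distribution.

### C. Comparison of the peak heights

Both distributions have their maximum at $\eta=0$. The enhancement factor is

$$F(\kappa)=\frac{P_{n=m}(0)}{P_{n\ne m}(0)}=\frac{\int_0^\infty dp\,\big\langle\det(1+2p^2DD^\dagger)^{-1/2}\big\rangle}{\int_0^\infty dp\,\big\langle\det(1+p^2DD^\dagger)^{-1}\big\rangle}. \tag{13}$$

Both integrals are finite (Appendix D). Since $1+2y<(1+y)^2$ for $y>0$,

$$F(\kappa)>1\quad\text{for all }\kappa. \tag{14}$$

For $\kappa\to0$ one has $\mathcal S\to1$, and $F$ tends to the lossless value calculated in Ref. [1],

$$F(0^+)=\sqrt2\times\frac{4096}{1371\pi}. \tag{15}$$

For $\kappa\to\infty$ the spectral moments $M_k={\rm tr}(DD^\dagger)^k$ satisfy $M_1=\kappa/4+O(1)$ and $\langle M_2\rangle=9\kappa/128+O(1)$ (Appendix C). Hence $B/\kappa\to1/4$, and Eq. (11) takes the form of diffusion theory [2]. The approach to that limit is slow (Appendix D):

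$$F(\kappa)=1+\frac{27}{64}\,\frac{\xi_{\rm a}}{\xi}+O\!\left(\frac{\xi_{\rm a}^2}{\xi^2}\right). \tag{16}$$

The effect therefore has no threshold at $\xi_{\rm a}\simeq\xi$. For two of the absorption lengths simulated in Ref. [1], $\xi_{\rm a}/\xi=0.11$ and $0.47$, the first two terms give 1.05 and 1.2. This is in line with the gradual onset reported there. The comparison is only qualitative, because those data have $N=50$ and Eq. (16) is asymptotic.

### D. Tails of the distribution

For $|\eta|\to\infty$, Eq. (11) gives $2|\eta|^3P(\eta)\to\langle M_1\rangle$. In Appendix C we find $\langle M_1\rangle=\kappa^2I_1(2\kappa)K_1(2\kappa)$ for every $\kappa$. Thus

$$P(\phi')\sim\frac{\gamma N\tau_{\rm a}\,I_1(2\kappa)K_1(2\kappa)}{|\phi'|^3}. \tag{17}$$

The exponent is the one observed in other lossy scattering systems [16]. The amplitude is the same for $n=m$ and $n\ne m$.

The lossless distribution instead has an inverse-square tail, with different amplitudes in the two cases. For $\kappa\to0$ at fixed $\eta\ne0$ we obtain the whole crossover (Appendix E),

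$$P(\phi')\sim\frac{\gamma N^{3/2}}{2\phi'^2}\,h(\eta),\qquad h(\eta)=\left\langle\frac{\chi}{\sqrt{\chi+\eta^2}}\right\rangle. \tag{18}$$

The average over the distribution (12) gives

$$h(\eta)=\begin{cases}|\eta|+\sqrt\pi\,(\tfrac12-\eta^2)\,e^{\eta^2}{\rm erfc}\,|\eta|&\text{for }n\ne m,\\(8\pi)^{-1/2}\eta^2e^{\eta^2/4}\,[K_1(\eta^2/4)-K_0(\eta^2/4)]&\text{for }n=m.\end{cases} \tag{19}$$

The values $h(0)=\sqrt\pi/2$ and $\sqrt{2/\pi}$ reproduce the two tail amplitudes of Ref. [1]. For large $|\eta|$ both functions tend to $1/|\eta|$, in agreement with Eq. (17). The crossover occurs at $\phi'\simeq\tau_{\rm a}/\sqrt N$, well below the absorption time itself.

## IV. Conclusion

We have extended the theory of single-mode delay times to arbitrary absorption. The dynamic coherent backscattering effect survives for every $\xi_{\rm a}/\xi$. For strong absorption its size is proportional to this ratio, so it can be used to measure the localization length even when absorption dominates.

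At intermediate $\kappa$ the function $F$ is given by the exact average (13). We have not reduced that average to standard special functions, nor shown that it is monotonic. The waveguide has been taken semi-infinite throughout.

## Appendix A: Joint distribution of $r$ and $D$

We write $A'=1-rr^\dagger$ and $V_w(r)=w-rw^\dagger r$. All differentials in this appendix are in the Stratonovich sense.

### 1. Independence of the termination

Let $r_1,r_2$ be two solutions of Eq. (2) with the same noise and initial norms below 1. Their difference is $e^{-sx}U_1\,[r_1(0)-r_2(0)]\,U_2$, where

$$dU_1=-r_1dw^\dagger U_1,\qquad dU_2=-U_2\,dw^\dagger r_2,\qquad U_1(0)=U_2(0)=1.$$

For $A=1-r_2^\dagger r_2$, Eq. (2) gives

$$dA=2\,{\rm Re}\,s\;r_2^\dagger r_2\,dx-r_2^\dagger dw\,A-A\,dw^\dagger r_2.$$

It follows that $(U_2^{-1})^\dagger AU_2^{-1}$ is nondecreasing in $x$. Hence $A$ stays positive definite, and $\|U_2\|^2\le\|A(0)^{-1}\|$. The same argument with $A'$ bounds $U_1$.

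The two solutions therefore approach each other as $e^{-x\,{\rm Re}\,s}$. By Cauchy's formula, so do their derivatives with respect to $s$. Any initial pair $(r,D)$ can be realized by a termination that is linear in $s$ near $s=a$. It thus suffices to find one stationary distribution for Eq. (2) at $s=a$, together with

$$dD=(2ar-aD)\,dx-r\,dw^\dagger D-D\,dw^\dagger r. \tag{A1}$$

### 2. Equation for $\tilde r$

Put $\Lambda=rA^{-1}$, so that $V_\Lambda(r)=r$. Let $\tilde r$ evolve by

$$d\tilde r=V_{dw}(\tilde r)-[a\tilde r+2aV_\Lambda(\tilde r)]\,dx. \tag{A2}$$

This is Eq. (2) with the noise $dw-2a\Lambda\,dx$, so $\|\tilde r\|$ stays below 1. We show that $D=\Delta G^{-1}A$ then solves Eq. (A1), where $\Delta=r-\tilde r$ and $G=1-r^\dagger\tilde r$.

Under the common displacement $\delta r=V_w(r)$, $\delta\tilde r=V_w(\tilde r)$ one has

$$\delta\Delta=-rw^\dagger\Delta-\Delta w^\dagger\tilde r,\qquad\delta G=-r^\dagger wG-Gw^\dagger\tilde r,\qquad\delta A=-r^\dagger wA-Aw^\dagger r.$$

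Therefore $\delta D=-rw^\dagger D-Dw^\dagger r$, which is the noise term of Eq. (A1).

The drift of the pair splits into two parts. The first is a common displacement with $w=-2a\Lambda$. It contributes

$$2a(A'^{-1}-1)D+2aD(A^{-1}-1).$$

The second is $(\delta r,\delta\tilde r)=(ar,-a\tilde r)$, which leaves $G$ unchanged. It contributes

$$aD+2a\tilde rG^{-1}A-2aD(A^{-1}-1).$$

From $\Delta=rG-A'\tilde r$ and $rA=A'r$ we have $A'^{-1}D=r-\tilde rG^{-1}A$. The two contributions thus add up to $2ar-aD$, as required.

### 3. Stationary distribution

The fields $V_w$ generate Möbius transformations, which preserve the measure $d\mu=(\det A)^{-\nu}dr$ [15]. For $\Phi={\rm tr}A^{-1}$, the expression for $\delta A$ gives $V_w\Phi=2\,{\rm Re\,tr}\,w^\dagger\Lambda$.

Let a tilde denote the corresponding objects for $\tilde r$, and put $X_w=V_w+\tilde V_w$. With an orthonormal basis $e_j$ for the noise, the generator of the pair $(r,\tilde r)$ is

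$$\Big[\frac1{2\nu}\sum_jX_{e_j}^2-aX_{\Lambda+\tilde\Lambda}\Big]+a\big[V_{\tilde\Lambda}-\tilde V_\Lambda\big]. \tag{A3}$$

Define $p=e^{-\nu a(\Phi+\tilde\Phi)}$. The first bracket equals $(2\nu p)^{-1}\sum_jX_{e_j}\,p\,X_{e_j}$, so it is symmetric with respect to $p\,d\mu\,d\tilde\mu$.

The second bracket is divergence free with respect to $d\mu\,d\tilde\mu$, because each field has a coefficient that depends only on the other matrix. It also conserves $\Phi+\tilde\Phi$, because ${\rm Re\,tr}\,\tilde\Lambda^\dagger\Lambda={\rm Re\,tr}\,\Lambda^\dagger\tilde\Lambda$.

Hence $p\,d\mu\,d\tilde\mu$ solves the stationary Fokker-Planck equation. For a nonexploding diffusion with smooth coefficients, a normalizable solution is a stationary distribution [17]. This one is the product of two copies of Eq. (5), which proves Eq. (7).

## Appendix B: Limit $N\to\infty$

The $z_i$ are $2\sqrt N$ times the singular values of a real $N\times(N+1)$ standard Gaussian matrix. A shift of all $\lambda_i$ in Eq. (6) shows that $z_1>z$ with probability $e^{-z^2/8}$.

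We also use Szarek's bound [18], carried over from square matrices by interlacing. For $i\le N/2$, the ratio $z_i/i$ lies between two positive constants, except with probability $Ce^{-i^2/C}$. Here and below $C$ denotes a constant. Uniformly in $N$, it follows that $z_2$ has bounded moments, and that $\sum_{i>k}z_i^{-2}\to0$ in probability as $k\to\infty$.

### 1. Cavity representation

Choose a basis in which $r=t={\rm diag}\sqrt{1-A_i}$. In this basis $\tilde r=V\tilde tV^T$, with $V$ uniform in $U(N)$. Eq. (7) becomes

$$D=A^{1/2}SA^{1/2},\qquad S=t-A^{1/2}\tilde r(1-t\tilde r)^{-1}A^{1/2}. \tag{B1}$$

Define the $2N\times2N$ matrices

$$\mathcal T=\begin{pmatrix}t&0\\0&\tilde t\end{pmatrix},\qquad\mathcal U=\begin{pmatrix}0&V\\V^T&0\end{pmatrix},\qquad\mathcal A=1-\mathcal T^2.$$

A geometric series shows that $S$ is the upper left block of

$$\mathcal S=\mathcal T-\mathcal A^{1/2}\mathcal U(1-\mathcal{TU})^{-1}\mathcal A^{1/2}=\mathcal A^{-1/2}(\mathcal T-\mathcal U)(1-\mathcal{TU})^{-1}\mathcal A^{1/2}.$$

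Substituting $\mathcal T=(1-\Gamma)/(1+\Gamma)$ and $\mathcal U=(H+i)/(H-i)$ gives Eq. (10), with a finite matrix $H$. In particular $\|S\|\le1$ and $\sigma_1\le A_1\le1$.

### 2. Convergence of $D$

Decompose $V=O_1e^{i\theta}O_2^T$, with $\theta$ diagonal and $|\theta_j|<\pi/2$. The matrices $O_1,O_2$ are uniform in $O(N)$ and independent of each other and of $\theta$. Then

$$H=\begin{pmatrix}O_1\cot\theta\,O_1^T&O_1\csc\theta\,O_2^T\\O_2\csc\theta\,O_1^T&O_2\cot\theta\,O_2^T\end{pmatrix}. \tag{B2}$$

The matrix $VV^T$ belongs to the circular orthogonal ensemble. Its Cayley transform $O_1\cot\theta\,O_1^T$ is therefore Lorentzian, and so are the principal submatrices of that transform [15].

First keep only $k$ channels of each copy. Since $|\csc\theta-\cot\theta|\le1$, replacing $\csc$ by $\cot$ changes each matrix element by $O(N^{-1/2})$. The retained block is then $O\cot\theta\,O^T$, where $O$ consists of $k$ rows of $O_1$ and $k$ rows of $O_2$.

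We may write $O=(OO^T)^{1/2}O'$, where $O'$ has uniformly distributed orthonormal rows and $OO^T\to1$. The block therefore converges to the Lorentzian ensemble of size $2k$.

It remains to bound the other channels. At fixed $\theta$, every element of $H$ has a mean square below

$$\zeta=CN^{-2}\Big[\Big(\sum_j\cot\theta_j\Big)^2+\sum_j\csc^2\theta_j\Big].$$

This quantity is bounded in probability, uniformly in $N$:

- The $\theta_j$ have mean density $N/\pi$. One of them lies within $\delta/N$ of zero with probability at most $2\delta/\pi$. The others contribute at most $2N^2/\pi\delta$ to the mean of $\sum\csc^2\theta_j$.
- At fixed $\theta$, the Cauchy-distributed variable $H_{11}$ has mean $N^{-1}\sum\cot\theta_j$ and variance at most $2N^{-2}\sum\cot^2\theta_j$. This bounds the first term.

Dropping the channels beyond $k$ changes $\Gamma^{1/2}H\Gamma^{1/2}$ by a matrix whose squared Hilbert-Schmidt norm has conditional mean at most $2\zeta\,{\rm tr}\,\Gamma\sum_{i>k}\Gamma_i$. The sum runs over both copies. Because $\Gamma_i\le A_i\le4\kappa^2/z_i^2$, this tends to zero as $k\to\infty$, uniformly in $N$.

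The Cayley transform is Lipschitz in the Hilbert-Schmidt norm, and ${\rm tr}A$ has uniformly small tails. Hence Eq. (10) is well defined for infinite $H$, and $D$ converges to it in distribution in that norm.

### 3. Average over the modes

The distribution of $(r,D)$ is invariant under $(r,D)\to(U^TrU,U^TDU)$. For $N\to\infty$ the two mode vectors can thus be replaced by $u/\sqrt N$ and $v/\sqrt N$, with standard complex Gaussian components. The vectors $u,v$ are independent for $n\neq m$ and equal for $n=m$.

Put $X=u^Tv$-weighted by $D$, that is, $X=u^TDv$ for $n\ne m$ and $X=u^TDu/\sqrt2$ for $n=m$. In a basis where $D={\rm diag}(\sigma_i)$, Gaussian integration gives

$$\langle e^{i{\rm Re}\,pX}\rangle_{u,v}=\begin{cases}\prod_i(1+|p|^2\sigma_i^2/4)^{-1}&\text{for }n\ne m,\\\prod_i(1+|p|^2\sigma_i^2/2)^{-1/2}&\text{for }n=m.\end{cases} \tag{B3}$$

Both expressions equal $\langle e^{-|p|^2B/4}\rangle_\chi$. So $X$ is distributed as $\sqrt B\,g$, with $g$ a standard complex Gaussian.

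Up to an arbitrarily small error, $X$ depends on finitely many components of $u$ and $v$. Removing these components changes $u^Trv/\sqrt N$ by $O(N^{-1/2})$. Apply Eq. (B3) to the remaining block of $r/\sqrt N$, using $\|r\|\le1$ and $N^{-1}{\rm tr}\,r^\dagger r\to1$. This shows that the denominator in Eq. (3), normalized in the same way as $X$, tends to an independent standard complex Gaussian $g'$.

Hence $\eta\to\sqrt B\,{\rm Re}(g/g')$. The variable ${\rm Re}(g/g')$ has density $\frac12(1+y^2)^{-3/2}$, which gives Eq. (11).

## Appendix C: Spectral moments

### 1. Itô equations

The Itô form of Eq. (2) has $s+1$ in place of $s$. The contraction rules are

$$dw\,X\,dw^\dagger=dw^\dagger X\,dw=\nu^{-1}({\rm tr}X+X^T)\,dx,\qquad dw\,X\,dw=0,$$

with $\nu=N+1$. For $r_i=r_{s_i}$ define

$$E_{ij}=1-r_ir_j^\dagger,\qquad\alpha_{ij}={\rm tr}E_{ij},\qquad\kappa_{ij}^2=N\nu(s_i+s_j^*).$$

Omitting the indices, the rules give

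$$\nu\times{\rm drift}(\alpha)=\kappa_{ij}^2(1-\alpha/N)-\alpha^2-{\rm tr}E^2. \tag{C1}$$

The noise term of $\alpha$ is $-{\rm tr}(dw\,r_j^\dagger E+dw^\dagger Er_i)$.

Since $1-E$ is a contraction, ${\rm tr}E^\dagger E\le2\,{\rm Re}\,\alpha$. This has three consequences:

- $|{\rm tr}E^2|\le2|\alpha|$.
- The noise has variance at most $C|\alpha|\,dx/\nu$.
- A product of a bounded number of factors $r_ir_j^\dagger$ has trace $N+O(\sum|\alpha_{ij}|)$.

Averaging Eq. (C1) at $s_i=s_j=a$ gives $\langle({\rm tr}A)^2\rangle\le\kappa^2$. Since $M_2\le M_1\le{\rm tr}A$, the means of these quantities converge as $N\to\infty$.

### 2. Mean of $M_1$

A common imaginary shift of all $s_i$ can be absorbed into the phases of $w$ and $r$. By analyticity, $\langle\alpha_{12}\rangle$ then depends only on $s_1+s_2^*$, as in Ref. [9]. Because $\lambda_i\propto1/a$,

$$\langle M_1\rangle=-a^2\partial_a^2\langle{\rm tr}A\rangle=2\Big\langle\sum_i\frac{\lambda_i}{(1+\lambda_i)^3}\Big\rangle.$$

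For $N\to\infty$ we use Eq. (8) and put $u=2\kappa$. Standard Bessel integrals give

$$\langle{\rm tr}A\rangle=\int_0^\infty\frac{u^2\rho(z)\,dz}{u^2+z^2}=\tfrac12u^2(I_0K_0+I_1K_1)-\tfrac12uI_1K_0,$$

with argument $u$ in all Bessel functions. With $\vartheta=u\partial_u$ one finds

$$\vartheta\langle{\rm tr}A\rangle=\tfrac12u^2(I_0K_0+I_1K_1),\qquad\vartheta^2\langle{\rm tr}A\rangle=u^2I_0K_0.$$

Since $-a^2\partial_a^2=\frac14\vartheta(2-\vartheta)$, we arrive at

$$\langle M_1\rangle=\kappa^2I_1(2\kappa)K_1(2\kappa). \tag{C2}$$

### 3. Strong absorption

Let $\kappa$ be large and $N\ge\kappa^2$. Take $s_i=a(1+2\epsilon_i)$ with $|\epsilon_i|\le\frac14$, so that ${\rm Re}\,\kappa_{ij}\ge\kappa/2$ and $D=-\partial_\epsilon r$. All estimates below are uniform in $N$ and $\epsilon_i$.

Put $\delta=\alpha_{ij}-\kappa_{ij}$. The right-hand side of Eq. (C1) is $-(\alpha_{ij}+\kappa_{ij})\delta+O(\kappa+|\delta|)$, and ${\rm Re}\,\alpha_{ij}\ge0$. Stationarity of $|\delta|^{2q}$ therefore gives

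$$\kappa\langle|\delta|^{2q}\rangle\le C_q\big\langle(\kappa+|\delta|)(|\delta|^{2q-1}+|\delta|^{2q-2})\big\rangle.$$

By Hölder's inequality, every moment of $\delta$ stays bounded as $\kappa\to\infty$. Cauchy's formula in $\epsilon_1$ and $\epsilon_2^*$, with $\kappa_{12}=\kappa\sqrt{1+\epsilon_1+\epsilon_2^*}$, then yields

$$M_1=\kappa/4+O(1), \tag{C3}$$

where the remainder has bounded moments of every order.

Next consider $b={\rm tr}(1-r_1r_2^\dagger r_3r_4^\dagger)$. Put $\alpha_+=\alpha_{12}+\alpha_{34}$ and $\alpha_-=\alpha_{14}+\alpha_{32}$, and define $\kappa_\pm$ likewise. The contractions contribute to $\nu\times{\rm drift}(N-b)$ the double traces

$$(2N-b)(4N-\alpha_+-\alpha_-)-(2N-\alpha_+)(2N-\alpha_-).$$

They also contribute twelve single traces of products of factors $r_ir_j^\dagger$, eight with a plus sign and four with a minus sign. These add up to $4N+O(\sum|\alpha_{ij}|)$. The linear term contributes $-[4\nu+(\kappa_{12}^2+\kappa_{34}^2)/N](N-b)$. The sum is

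$$b(\alpha_++\alpha_-)-\alpha_+\alpha_--\kappa_{12}^2-\kappa_{34}^2+O\Big(\sum|\alpha_{ij}|\Big).$$

Its average vanishes, so

$$\langle b\rangle=\frac{\kappa_{12}^2+\kappa_{34}^2+\kappa_+\kappa_-}{\kappa_++\kappa_-}+O(1). \tag{C4}$$

Now $-\langle M_2\rangle$ is the coefficient of $\epsilon_1\epsilon_2^*\epsilon_3\epsilon_4^*$ in $\langle b\rangle$. By Cauchy's formula the error in this coefficient is again $O(1)$. We drop the asterisks and all terms containing a square $\epsilon_i^2$, and define

$$e=\sum_i\epsilon_i,\qquad f_+=\epsilon_1\epsilon_2+\epsilon_3\epsilon_4,\qquad f_-=\epsilon_1\epsilon_4+\epsilon_3\epsilon_2.$$

Then $\kappa_\pm/\kappa=2+e/2-f_\pm/4$. The fraction in Eq. (C4) becomes

$$\kappa\left[\frac{2+e}{y}+\frac y4-\frac{(f_+-f_-)^2}{64y}\right],\qquad y=4+e-\tfrac14(f_++f_-).$$

The required coefficient in $e^4$, $e^2(f_++f_-)$, and $(f_+\pm f_-)^2$ is 24, 8, and 4, respectively. The first term in the bracket thus gives $-\frac3{64}-\frac1{64}+\frac1{128}$, the second gives zero, and the third gives $-\frac1{64}$. Hence

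$$\langle M_2\rangle=\tfrac9{128}\kappa+O(1). \tag{C5}$$

Being uniform in $N$, Eqs. (C3) and (C5) hold in the limit $N\to\infty$.

## Appendix D: Peak heights

We have $P(0)=\frac12\langle\Omega\rangle$, where

$$\Omega=\langle B^{-1/2}\rangle_\chi=\frac2{\sqrt\pi}\int_0^\infty dp\,\langle e^{-p^2B}\rangle_\chi.$$

This gives Eq. (13).

### 1. A uniform bound

In both cases the integrand is at most $(1+2p^2\sigma_1\sigma_2)^{-1}$, so $\Omega\le\sqrt{\pi/2\sigma_1\sigma_2}$. At finite $N$, let $S_2$ and $t_{(2)}$ be the upper left $2\times2$ blocks of $S$ and $t$. Then $\sigma_1\sigma_2\ge A_1A_2|\det S_2|$.

Let $R$ be the upper left $2\times2$ block of $\tilde r\,[1-(t-t_{(2)})\tilde r]^{-1}$. It is the reflection matrix of $\tilde r$ with the other modes closed by passive reflectors, so $\|R\|\le1$. Eq. (B1) gives

$$|\det S_2|=\frac{|\det(t_{(2)}-R)|}{|\det(1-t_{(2)}R)|}\ge\tfrac14|\det(t_{(2)}-R)|.$$

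At fixed $t$, the distribution of $R$ is invariant under $R\to e^{i\psi}Re^{i\psi}$ with $\psi$ real and diagonal. We may therefore attach independent uniform phases to $t_1$ and $t_2$. The determinant is affine in each phase factor, with leading coefficient $t_1t_2$.

The phase average of $|c_1e^{i\psi}+c_0|^{-3/4}$ is at most $C|c_1|^{-3/4}$. Applying this twice gives

$$\langle(\sigma_1\sigma_2)^{-3/4}\rangle\le C\langle(A_1A_2t_1t_2)^{-3/4}\rangle\le C\big\langle(1+z_2^2/4\kappa^2)^{3/2}(1+4\kappa^2/z_1^2)^{3/4}\big\rangle.$$

All moments of $z_2$ are bounded, and $\langle z_1^{-q}\rangle$ is finite for $q<2$. By Hölder's inequality, and Fatou's lemma for $N\to\infty$,

$$\langle\Omega^{3/2}\rangle^{2/3}\le C(1+\kappa^{-2})(1+\kappa). \tag{D1}$$

### 2. Weak absorption

For $\kappa\to0$ we have $\Gamma^{1/2}H\Gamma^{1/2}\to0$, so $D/4\kappa^2\to{\rm diag}(z_i^{-2})$. This is the lossless ensemble of Ref. [1], with Wigner-Smith times $8\gamma N^2/z_i^2$. By Eq. (D1), $\kappa^2\Omega$ is uniformly integrable for $\kappa\le1$. The peak heights therefore converge, which gives Eq. (15).

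### 3. Strong absorption

Put $j=2$ for $n=m$ and $j=1$ for $n\ne m$. Since $\sigma_i\le1$,

$$\ln\langle e^{-p^2B}\rangle_\chi=-p^2M_1+\tfrac12jp^4M_2+O(p^6M_1),$$

and the integrand is at most $(1+2p^2)^{-M_1/2}$ for all $p$. Laplace's method gives

$$\Omega=M_1^{-1/2}\left[1+\frac{3jM_2}{8M_1^2}+O(M_1^{-2})\right]. \tag{D2}$$

By Eq. (C3), the probability that $M_1<\kappa/8$ decays faster than any power of $\kappa$. By Eq. (D1), so does the contribution of that event to $\langle\Omega\rangle$. Averaging Eq. (D2) with Eqs. (C3) and (C5) gives

$$F=1+\frac38\,\frac{9\kappa/128}{(\kappa/4)^2}+O(\kappa^{-2}),$$

which is Eq. (16).

## Appendix E: Tails for weak absorption

We first show that for $\kappa\to0$ a single channel dominates the tails. The three averages $\langle A_1^2\rangle$, $\langle{\rm tr}A^2\rangle$, and $\langle M_1\rangle$ all equal $\frac12\kappa^2+o(\kappa^2)$. This follows from the distribution of $z_1$, from Eq. (8), and from Eq. (C2), respectively. Hence $\langle\sum_{i\ge2}A_i^2\rangle=o(\kappa^2)$.

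Removing the first row of $D$ and using $\|S\|\le1$ gives

$$\sum_{i\ge2}\sigma_i^2\le\sum_{i\ge2}\sum_jA_iA_j|S_{ij}|^2\le A_1A_2+\sum_{i\ge2}A_i^2.$$

By the Cauchy-Schwarz inequality, the mean of the right-hand side is $o(\kappa^2)$. It follows that $\langle A_1^2-\sigma_1^2\rangle=o(\kappa^2)$ as well. Because $\sigma_1\le A_1$, we conclude that $\langle|B-A_1^2\chi_1|\rangle=o(\kappa^2)$.

For fixed $\eta\ne0$ the function averaged in Eq. (11) is Lipschitz in $B$. We may thus replace $B$ by $\chi/(1+\lambda_1)^2$, where $\lambda_1$ has density $\frac12\kappa^2e^{-\kappa^2\lambda_1/2}$. With $y=\sqrt\chi/(1+\lambda_1)$,

$$\lim_{\kappa\to0}\frac{P(\eta)}{\kappa^2}=\left\langle\frac{\sqrt\chi}4\int_0^{\sqrt\chi}\frac{dy}{(y^2+\eta^2)^{3/2}}\right\rangle=\frac{h(\eta)}{4\eta^2}.$$

Inserting $\kappa^2=2\gamma N^2/\tau_{\rm a}$ gives Eq. (18). Eq. (19) follows from the substitution $\chi=y^2-\eta^2$ for $n\ne m$, and $\chi=\eta^2\sinh^2(y/2)$ for $n=m$.
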